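\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{On the moduli spaces of parabolic symplectic sheaves on singular curves}
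\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized moduli spaces of parabolic symplectic sheaves on a reduced projective curve with ADE singularities are of Fano type, hence of globally F-regular type. In particular, nef line bundles on them have no higher cohomology. The ADE singularities are the plane curve singularities of log canonical threshold greater than $1/2$. We also prove that, in large rank, the conclusion fails on every curve with planar singularities having a point of threshold less than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Frobenius splitting \cite{MR85} and global F-regularity \cite{Sm00} give vanishing theorems in positive characteristic. A complex projective variety is of \emph{globally F-regular type} if its reductions are globally F-regular for a dense set of primes. Nef line bundles on such a variety have no higher cohomology.

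Mehta and Ramadas \cite{MR96} began the study of these properties for moduli of bundles on curves. Sun and Zhou \cite{SZ20} proved that moduli spaces of parabolic bundles with fixed determinant on a smooth curve are of globally F-regular type. Wang and Wen \cite{WW21} proved this for parabolic symplectic and orthogonal bundles. Zhang and Zhou \cite{ZZ26} recently showed that, for classical simply connected groups and smooth curves of genus at least three, the moduli spaces are of Fano type.

Singular curves appear as soon as one degenerates these spaces. Faltings \cite{Fa96} introduced torsion-free symplectic sheaves for this purpose on nodal curves. On stable curves, algebras of generalized theta functions are finitely generated in type A \cite{BG19,MY20} and in all classical types \cite{ZZ26}. These works allow only nodes.

We ask which planar singularities can be allowed in the symplectic theorem of \cite{WW21}. Let $C$ be a connected reduced complex projective curve with planar singularities, and let $D$ be a finite set of smooth points with weights $\alpha$. Let $\cM_\alpha$ be the normalization of the closure of the locus of bundles in the moduli space of semistable parabolic symplectic sheaves of rank $2n$. For smooth $C$ this is the usual moduli space. Write $\lct(C)$ for the minimum of the log canonical thresholds of the local equations $f(x,y)$ of $C$.

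\begin{thm}[Main theorem, see Theorem \ref{main}]\label{intro}
\
\begin{enumerate}
\item Suppose that $\lct(C)>1/2$, that is, all singularities of $C$ are of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$. Then, for all $n$, $D$ and $\alpha$, the variety $\cM_\alpha$, if nonempty, is of Fano type and of globally F-regular type. Every nef line bundle on it has vanishing higher cohomology.
\item Suppose that $\lct(C)<1/2$. Then for every sufficiently large $n$ there are $D$ and $\alpha$ such that $\cM_\alpha$ is not of globally F-regular type.
\end{enumerate}
\end{thm}

Thus the theorem does not extend to all curves with planar singularities, and the constant $1/2$ is optimal. Part (1) also extends finite generation of symplectic theta algebras from nodal curves to ADE curves (Corollary \ref{fg}). We do not decide the boundary case $\lct(C)=1/2$, and we make no claim about orthogonal sheaves on singular curves.

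The global strategy is that of \cite{SZ20,WW21}: one adds marked points until a Fano model appears. On a singular curve the moduli stack is singular, and the main work is to control its singularities.

The paper is organized as follows.

In Section \ref{basics}, we define parabolic symplectic sheaves and describe their deformations.

In Section \ref{construction}, we construct the moduli spaces.

In Section \ref{codim}, we bound the loci of sheaves that are not locally free or not stable.

In Section \ref{sing}, we study the singularities of the stack. For ADE points we use reflection groups of rank two. For thresholds below $1/2$ we use maps from a curve to a Pfaffian hypersurface.

In Section \ref{final}, we prove the main theorem.

\section{Basics of parabolic symplectic sheaves}\label{basics}

\subsection{Parabolic symplectic sheaves}
All curves are reduced and projective over $\CC$, with planar singularities. They are Gorenstein, so $F\mapsto F^\vee=\mathcal Hom(F,\cO)$ is an exact duality on torsion-free sheaves. Let $C$ be connected, with components $C_i$ and normalization $\nu:\widetilde C\to C$. If $F$ has rank $r_i$ on $C_i$, put
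\[
\deg F=\chi(F)+\tfrac12\sum_i r_i\deg(\omega_C|_{C_i}).
\]
Then $\deg F^\vee=-\deg F$ for torsion-free $F$.

\begin{defn}
A \emph{parabolic symplectic sheaf} on $(C,D)$ consists of
\begin{enumerate}
\item a torsion-free sheaf $E$, of rank $2n$ on every component, with an alternating form inducing $E\cong E^\vee$;
\item at each $x\in D$, a complete flag $(E_{x,i})$ in $E_x$ with $E_{x,i}^\perp=E_{x,2n-i}$.
\end{enumerate}
\emph{Weights} are rational numbers $\frac12\ge\alpha_1(x)\ge\dots\ge\alpha_{2n}(x)\ge-\frac12$ with $\alpha_i(x)+\alpha_{2n+1-i}(x)=0$. For a saturated subsheaf $F\subset E$, put
\[
\pardeg F=\deg F+\sum_{x,i}\alpha_i(x)\dim\frac{F_x\cap E_{x,i}}{F_x\cap E_{x,i-1}}.
\]
We call $E$ \emph{stable} (resp.\ \emph{semistable}) if $\pardeg F<0$ (resp.\ $\le0$) for all nonzero saturated isotropic $F$.
\end{defn}

Repeated weights account for partial flags. One recovers the conventions of \cite{WW21} by twisting with a square root of $\cO_C(-D)$ and adding $1/2$ to the weights.

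Let $\cS$ be the stack of parabolic symplectic sheaves and $\cB\subset\cS$ the open substack of bundles. Pullback to $\widetilde C$ is a smooth surjection on stacks of bundles, with connected fibres. Hence $\cB$ is smooth and irreducible. Let $\cX$ be the normalization of its closure in $\cS$.

On $\cS$ we have line bundles $\delta=\det R\Gamma(E)^{-1}$ and $L_{x,i}=E_{x,i}/E_{x,i-1}$. On $\cB$,
\begin{equation}\label{can}
\det R\Gamma(\fsp(E))^{-1}\cong\delta^{2n+2},\qquad
\omega_{\cB}^{-1}\cong\delta^{2n+2}\otimes\bigotimes_{x\in D}\bigotimes_{i=1}^nL_{x,i}^{-2(n+1-i)}.
\end{equation}
For smooth curves the first formula is the Dynkin index formula \cite{LS97}. The general case follows by pullback to $\widetilde C$, since the fibres of $E$ and $\fsp(E)$ at singular points have trivial determinant. The second formula adds the anticanonical bundles of the flag varieties.

\subsection{Orbifold sheaves}\label{orb}
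Let $K\ge2$ be a common denominator of the weights. Choose a set $D_1\supset D$ of smooth points whose cardinality on each component is a large multiple of $K$. A $K$-th root of $\cO_C(D_1)$ defines a cyclic cover $p:Y\to C$, totally ramified over $D_1$ and \'etale elsewhere, with $\omega_Y$ ample.

Modify $p^*E$ over each $x\in D$ by taking the lattice with basis $s^{-K\alpha_i(x)}e_i$. Here $s$ is a parameter on $Y$ and $(e_i)$ is a symplectic frame adapted to the flag. The result is an equivariant symplectic sheaf $E_Y$. Let $\cS_Y$ be the stack of equivariant symplectic sheaves of this local type.

The construction takes place on the smooth locus, so the usual correspondence \cite{BS15} applies. The map $\cS\to\cS_Y$ is a bundle of flag varieties. It is an isomorphism if, at each $x\in D$, the weights are distinct and less than $1/2$. Saturated subsheaves $F\subset E$ correspond to invariant saturated subsheaves of $E_Y$, of degree $K\pardeg F$. A maximal destabilizing subsheaf of $E_Y$ is invariant and isotropic. Hence $E$ is semistable exactly when $E_Y$ is semistable with respect to $\omega_Y$.

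Comparing $E_Y$ with $p^*E$ gives
\begin{equation}\label{theta}
\Theta_\alpha:=\det R\Gamma(Y,E_Y)^{-1}\cong\delta^K\otimes\bigotimes_{x\in D}\bigotimes_{i=1}^nL_{x,i}^{-2K\alpha_i(x)}.
\end{equation}
The \emph{canonical weights} are given by $K=2n+2$ and $\alpha_i(x)=(n+1-i)/K$ for $i\le n$. For them $\cS=\cS_Y$ and $\Theta_\alpha|_{\cB}\cong\omega_{\cB}^{-1}$.

\subsection{Local deformations}
A \emph{symplectic module} over $R=\widehat{\cO}_{C,y}$ is a finite torsion-free module $M$, of rank $2n$ on each branch, with a perfect alternating form. Infinitesimal deformations of the form on a fixed module are trivial, because $2$ is invertible. Thus the tangent space $T^1(M)$ of its deformation functor embeds in the finite-dimensional space $\Ext^1_R(M,M)$, and the functor has a hull.

Let $X(M)$ be the normalization of the closure of the locus of free modules in the spectrum of the hull. We allow it to be empty.

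\begin{lem}\label{local}
The map from deformations of $E\in\cS$ to the product of the deformation functors of its completed stalks $M_y$ at the singular points is smooth. Consequently, over $E$, a smooth chart of $\cX$ is formally the product of the $X(M_y)$ and a smooth factor.
\end{lem}

\begin{proof}
A deformation is obtained by gluing deformations on a dense smooth affine open set and on the formal neighbourhoods of the remaining points. Over a small extension, the bundles on the smooth pieces, the flags and the gluing maps all lift, because $\mathrm{Sp}_{2n}$ and its flag variety are smooth. Normalization commutes with completion and with products over $\CC$.
\end{proof}

Every symplectic module occurs as a completed stalk: it can be glued to any symplectic bundle on $\widetilde C$.

\section{Moduli space of semistable parabolic symplectic sheaves}\label{construction}

\begin{thm}\label{moduli}
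The stack $\cS_Y^{ss}$ has a projective good moduli space, to which a power of $\Theta_\alpha$ descends as an ample line bundle.
\end{thm}

\begin{proof}
The stack of semistable sheaves on $Y$ with our Hilbert polynomial has a projective good moduli space $\mathcal N$, a GIT quotient \cite[Theorem 1.21]{Si94}. Forgetting the form and the group action is an affine morphism, since schemes of isomorphisms of flat families of sheaves are affine. Hence $\cS_Y^{ss}$ has a good moduli space which is affine and of finite type over $\mathcal N$. It is finite over $\mathcal N$ once we prove semistable reduction.

Given a family over $\CC((t))$, call a flat extension with semistable special fibre a lattice. One exists after finite base change. Semistable sheaves of degree zero form an abelian category closed under extensions. Therefore a subsheaf of a lattice with the same generic fibre is a lattice exactly when the quotient is semistable of degree zero. It follows that sums of lattices are lattices. Duals of lattices are also lattices.

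Summing translates and rescaling, we obtain an invariant lattice with $t^j\cE^\vee\subset\cE\subset\cE^\vee$. If $j\ge2$, replacing $\cE$ by $\cE+t^{j-1}\cE^\vee$ lowers $j$. If $j=1$, then after adjoining $\sqrt t$ the lattice $\cE+\sqrt t\,\cE^\vee$ is self-dual. This proves semistable reduction.

Let $P$ be the Hilbert polynomial. For $l\gg m\gg0$, a power of
\[
\det H^0(E_Y(l))^{P(m)}\otimes\det H^0(E_Y(m))^{-P(l)}
\]
descends to the GIT polarization of $\mathcal N$. The fibres of $E_Y$ at smooth points have trivial determinant, so this line bundle is $\Theta_\alpha^{P(l)-P(m)}$.
\end{proof}

We define $\cM_\alpha$ as the good moduli space of the normalized closure of the locus of bundles in $\cS_Y^{ss}$. If nonempty, it is a normal projective variety. The natural map
\[
q:\cX^{ss}\longrightarrow\cM_\alpha
\]
satisfies $q_*\cO=\cO$.

We write $\cM_{\rm can}$ for the space with canonical weights. A nontrivial one-parameter degeneration inside the semistable locus gives a nonzero isotropic subsheaf of parabolic degree zero. So, by the Hilbert--Mumford criterion, sheaves that are stable for the canonical weights are GIT stable: they give closed points with finite automorphism groups.

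\section{Codimension estimates}\label{codim}

\subsection{Sheaves that are not locally free}
We count pairs consisting of a sheaf and a section, as in the proof of Siegel's mass formula. For sheaves without a form, compare \cite{Re82}.

\begin{lem}\label{ideal}
Let $Z\subset C$ have length $j$ and let $G$ be torsion-free. Then
\[
\chi(I_Z\otimes G)\le\chi(G),\qquad \chi(\Sym^2I_Z)=\chi(\cO_C)-2j.
\]
\end{lem}

\begin{proof}
The computation is local. Write $R=P/(f)$ with $P=\CC[[x,y]]$, and $I_Z=I/(f)$.

Since $G$ has depth one, $\Tor_2^P(\cO_Z,G)=0$. Since it has rank zero over $P$, the modules $\Tor_1^P(\cO_Z,G)$ and $\cO_Z\otimes G$ have equal length. The first surjects onto $\Tor_1^R(\cO_Z,G)$. This proves the inequality.

Call the length of the cokernel minus the length of the kernel the index of a map. A free resolution $0\to A_1\to A_0\to I\to0$ gives a complex
\[
0\to\textstyle\bigwedge^2A_1\to A_1\otimes A_0\to\Sym^2A_0,
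\]
which resolves $\Sym^2_PI$ by the acyclicity lemma. Hence the total index of $\Sym^2I\to\cO_{\mathbb A^2}$ is constant on the connected Hilbert scheme of $j$ points in the plane. At reduced subschemes it equals $3j$. Now $\Sym_R^2I_Z$ is the quotient of $\Sym^2_PI$ by $f\cdot I\cong I$, and $f\cdot I\to fP$ has index $j$. So $\Sym^2_RI_Z\to R$ has index $2j$.
\end{proof}

\begin{prop}\label{boundary}
The complement of the free locus has codimension at least two in every $X(M)$. Hence $\cX\setminus\cB$ has codimension at least two, and the canonical class of $\cX$ is Cartier, given by \eqref{can}.
\end{prop}

\begin{proof}
Every planar singularity occurs on an integral curve. By Lemma \ref{local} we may assume that $C$ is integral and $D=\emptyset$. Put $\chi_0=\chi(\cO_C)$, so that $\dim\cB=-n(2n+1)\chi_0$. We prove by induction on $n$ that
\begin{equation}\label{dim}
\dim(\cS\setminus\cB)\le\dim\cB-2.
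\end{equation}
The case $n=0$ is trivial.

Restrict to an open substack of finite type, and choose a line bundle $L$ of large degree $d$. The pairs $(E,s)$ with $0\ne s\in H^0(E\otimes L)$ have relative dimension $2n(d+\chi_0)$. The map $\langle s,\cdot\rangle:E\to L$ has image $Q=I_Z\otimes L$ for some finite $Z$. Let $G$ be its kernel. Then $Q^\vee\subset G$, and $E'=G/Q^\vee$ is symplectic of rank $2n-2$.

Fix $Z$ and $E'$. For torsion-free $A,B$ we have
\begin{equation}\label{adj}
\Ext^i(A,B^\vee)=\Ext^i(A\otimes B,\cO)\qquad(i=0,1),
\end{equation}
by derived adjunction, since $\mathcal Tor_1(A,B)$ is torsion. By Serre duality, the stack of extensions $G$ therefore has dimension $\chi(E'\otimes Q\otimes\omega_C)$.

Now fix $G$ too, and let $\mathcal K$ be the sheaf of rational functions. Realize all possible $E$ as lattices in the same symplectic space over $\mathcal K$. They contain $G$ and have the same quotient $E/Q^\vee=G^\vee$. Thus two of them differ by a map $Q\to\mathcal Hom(Q,\mathcal K/\cO)$. This map is symmetric, since both lattices are self-dual. Changes of the generic identification act through $\Hom(\Sym^2Q,\mathcal K)$. So the isomorphism classes embed in $\Ext^1(\Sym^2Q,\cO)$, and the automorphism group is $\Hom(\Sym^2Q,\cO)$. These choices have dimension at most $\chi(\Sym^2Q\otimes\omega_C)$.

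By Lemma \ref{ideal}, if $Z$ has length $j$, the two steps contribute at most
\[
(2n-2)(d-\chi_0)+(2d-\chi_0)-2j.
\]
For $j=0$, adding the dimension $-(n-1)(2n-1)\chi_0$ of the stack of bundles $E'$ gives exactly $\dim\cB+2n(d+\chi_0)$.

The punctual Hilbert scheme of length $i\ge1$ in the plane has dimension $i-1$ \cite{Br77}. So the subschemes $Z$ meeting the singular locus move in dimension at most $j-1$, and the count drops by at least $j+1\ge2$. The other subschemes move in dimension $j$, so they do not increase the count. For those, $E$ is locally free if $E'$ is, and the induction hypothesis applies. This proves \eqref{dim}.
\end{proof}

\subsection{Sheaves that are not stable}
The next estimate adapts \cite[Section 4]{WW21}.

\begin{prop}\label{stable}
Use the canonical weights, and let $D$ have sufficiently many points on each component.
\begin{enumerate}
\item The substack $\cB^\circ$ of stable bundles with automorphism group $\{\pm1\}$ has complement of codimension at least two in $\cX$.
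\item If a symplectic module $M$ at a singular point is fixed before $D$ is chosen, there is a stable sheaf with completed stalk $M$ there which is locally free elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $B>0$. Consider a parabolic bundle $\widetilde E$ on a component of $\widetilde C$, of genus $g$ with $N$ marked points. Suppose that it has a nonzero isotropic subbundle $F$ with $\pardeg F\ge-B$, or a noncentral automorphism of finite order. Let $\mathcal V$ be the quotient of the parabolic bundle $\fsp(\widetilde E)$ by the stabilizer of $F$, or by the centralizer of the automorphism.

The parabolic degree of $\mathcal V$ is $-(2n+1-\operatorname{rk}F)\pardeg F$ in the first case and zero in the second. Its weights are values of roots modulo $\mathbb Z$, so they lie in $[1/K,1)$. Comparing dimensions of stacks shows that such bundles have codimension at least
\[
-\chi(\mathcal V)\ge\operatorname{rk}(\mathcal V)\,(g-1+N/K)-2nB.
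\]
This is at least two for large $N$.

Now suppose that $E$ agrees with $\nu_*\widetilde E$ on the smooth locus, and that $E\subset\nu_*\widetilde E(Z)$ for a fixed divisor $Z$ over the singular points. Passing from a subsheaf of $E$ to the corresponding subbundle of $\widetilde E$ lowers the parabolic degree by at most a constant depending on $C$, $Z$ and $n$. Take $B$ larger than this constant. If $\widetilde E$ avoids the above loci on every component, then $E$ is stable. This gives (2).

If moreover $E$ is locally free and $\widetilde E=\nu^*E$, its automorphisms are $\pm1$, because $C$ is connected. Pullback to $\widetilde C$ is smooth, so (1) follows from Proposition \ref{boundary}.
\end{proof}

\section{Singularities of the moduli stack}\label{sing}

\subsection{ADE singularities}
Every ADE curve singularity is the discriminant of a finite group $\Gamma\subset\mathrm{GL}_2(\CC)$ generated by reflections of order two; see \cite{BFI20}. Let $S$ be the polynomial ring on $\CC^2$ with its usual grading. Let $N\ge2$ be the number of reflections and $z\in S_N$ the product of the equations of their mirrors. Then
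\[
P=S^\Gamma=\CC[x,y],\qquad\deg x+\deg y=N+2,\qquad f=z^2,
\]
and the singularity is $O=P/(f)=(S/zS)^\Gamma$. Put $\Gamma_0=\Gamma\cap\mathrm{SL}_2$, so that $S^{\Gamma_0}=P\oplus zP$.

For a representation $\rho$ of $\Gamma$, let $F_+$ and $F_-$ be the invariants and the $\det$-semi-invariants in $\rho\otimes S$. They are free graded $P$-modules. Put
\[
M_\rho=F_+/zF_-=(\rho\otimes S/zS)^\Gamma.
\]
The next lemma is a symplectic form of the McKay correspondence of \cite{Au86,Kn87,BFI20}.

\begin{lem}\label{mckay}
Every symplectic module over $\widehat O$ is the completion of $M_\rho$ for a symplectic representation $\rho$. For every symplectic $\rho$,
\[
\fsp(M_\rho)=(\Sym^2\rho\otimes S)^\Gamma/\Sym_P^2F_-,
\]
and $\Ext^1_O(M_\rho,M_\rho)$ is concentrated in negative degrees.
\end{lem}

\begin{proof}
A torsion-free $\widehat O$-module is the cokernel of a matrix factorization of $f$, and homomorphisms lift to factorizations. A factorization is a $\mathbb Z/2$-graded reflexive module over $\widehat S^{\Gamma_0}$. Since $\Gamma_0$ acts freely off the origin, reflexive pullback identifies these modules with the equivariant free modules $\rho\otimes\widehat S$. Thus our module is $\widehat M_\rho$. As $M_{\det}=0$, we may assume that $\rho$ does not contain $\det$.

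The pairing $\langle\ ,\ \rangle/z$ between $F_+(\rho)$ and $F_-(\rho^*)$ is perfect over $P$, as one checks in codimension one. It follows that $M_\rho^\vee=M_{\rho^*}$. It also follows that the equivariant endomorphisms inducing zero on $M_\rho$ are
\[
\Hom_P(F_+(\rho),zF_-(\rho))=F_-(\rho)\otimes_PF_-(\rho^*).
\]
If $\rho$ does not contain $\det$, these vanish at the origin. Hence a symplectic form on $\widehat M_\rho$ lifts, after antisymmetrization, to an equivariant symplectic form on $\rho\otimes\widehat S$. Such a form is equivalent to its constant term, by taking a square root of an operator congruent to $1$. For symplectic $\rho$, taking symmetric parts gives the formula for $\fsp(M_\rho)$.

Write $M=M_\rho$. We have $\omega_O=O(N-2)$. By \eqref{adj} and graded local duality, $\Ext^1_O(M,M)_j$ is dual to the torsion of $M\otimes_OM$ in degree $N-2-j$. The map $F_+\otimes_PF_+\to(\rho\otimes\rho\otimes S)^\Gamma$ is injective. So in degrees less than $N$, the module $M\otimes_OM$ embeds in the torsion-free module $(\rho\otimes\rho\otimes S/zS)^\Gamma$. Therefore $\Ext^1_O(M,M)_j=0$ unless $j\le-2$.
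\end{proof}

The key point is the following inequality. We write $H_A(t)$ for the Hilbert series of $A$, and put $t=e^u$.

\begin{lem}\label{ineq}
Let $\rho$ be symplectic, and suppose that $M=M_\rho$ has rank $2n$ on each branch. Then
\[
H_M-2nH_O=\theta u+O(u^2),\qquad
H_{\fsp(M)}-n(2n+1)H_O=a+bu+O(u^2),
\]
where $(2n+2)\theta-b\ge a$.
\end{lem}

\begin{proof}
Put $r=\dim\rho$ and $\rho_0=1^{\oplus2n}\oplus\det^{\oplus(r-2n)}$, so that $M_{\rho_0}=O^{2n}$. Each reflection fixes a subspace of $\rho$ of dimension $2n$. Let $\sigma$ be one of $\rho$, $\rho\otimes\det$, $\Sym^2\rho$, and let $\sigma_0$ be its analogue for $\rho_0$. Their characters are real, and they agree at the identity and at reflections.

Let $\Gamma_1$ be the set of elements of determinant $-1$ that are not reflections. Define
\[
\ell(\sigma)=\frac1{|\Gamma|}\sum_{1\ne\gamma\in\Gamma_0}\frac{(\chi_{\sigma_0}-\chi_\sigma)(\gamma)}{2-\tr\gamma},\qquad
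\ell'(\sigma)=\frac1{|\Gamma|}\sum_{g\in\Gamma_1}\frac{(\chi_\sigma-\chi_{\sigma_0})(g)}{2-\tr(g^2)},
\]
where traces are taken on $\CC^2$. All denominators are positive.

For $1\ne\gamma\in\Gamma_0$ we have $\det(1-t\gamma)^{-1}=(1-u)/(2-\tr\gamma)+O(u^2)$. For $g\in\Gamma_1$ we have $\tr g^{-1}=-\tr g$ and $(\tr g)^2=\tr(g^2)-2$. So the average of $\det(1-tg^{\pm1})^{-1}$ is $-2u/(2-\tr(g^2))+O(u^2)$. Molien's formula gives
\begin{equation}\label{molien}
H_{(\sigma\otimes S)^\Gamma}-H_{(\sigma_0\otimes S)^\Gamma}=-\ell(\sigma)(1-u)-2\ell'(\sigma)u+O(u^2).
\end{equation}
Write $\ell,\ell'$ for the values at $\rho$, and $\ell_2,\ell_2'$ for those at $\Sym^2\rho$. For $\rho\otimes\det$, the series \eqref{molien} is
\[
p(t)=-\ell+(\ell+2\ell')u+O(u^2).
\]
From $H_M=H_{F_+}-t^NH_{F_-}$ we obtain $\theta=N\ell-4\ell'$.

Put $\Delta(t)=(1-t^{\deg x})(1-t^{\deg y})$. For a free graded $P$-module $F$,
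\[
H_{\Sym^2_PF}(t)=\tfrac12\Delta(t)H_F(t)^2+\frac{\Delta(t^2)}{2\Delta(t)}H_F(t^2).
\]
For $\rho_0$ we have $\Delta H_{F_-}=2nt^N+r-2n$. Also $\Delta=O(u^2)$. Hence, modulo $u^2$, the series of $\Sym_P^2F_-$ for $\rho$ and for $\rho_0$ differ by
\begin{align*}
&(r+2nNu)\,p(t)+(2+(N+2)u)\,p(t^2)\\
&\qquad=-(r+2)\ell+\big((r+2)\ell+2(r+4)\ell'-(2n+1)N\ell\big)u.
\end{align*}
By Lemma \ref{mckay},
\[
a=(r+2)\ell-\ell_2,\qquad b=-a-2\ell_2'-2(r+4)\ell'+(2n+1)N\ell.
\]
With $c=4n-r$, this yields
\[
(2n+2)\theta-b=a+N\ell+2(\ell_2'-c\ell').
\]

On $\Gamma_0$ put $\psi=r-\chi_\rho\ge0$. On $\Gamma_1$ we have $\chi_{\rho_0}=c$. The character formula for a symmetric square gives
\[
2(\ell_2'-c\ell')=\frac1{|\Gamma|}\sum_{g\in\Gamma_1}\frac{(\chi_\rho(g)-c)^2-\psi(g^2)}{2-\tr(g^2)}.
\]
If $g\in\Gamma_1$ and $g^2=\gamma$, then $g=(\gamma-1)/\tr g$ and $(\tr g)^2=\tr\gamma-2$. So each $\gamma$ arises at most twice, and the last expression is at least $-2\ell$. Since $N\ge2$ and $\ell\ge0$, the lemma follows.
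\end{proof}

\begin{prop}\label{ade}
For every symplectic module $M$ over an ADE singularity, $X(M)$ has canonical Gorenstein singularities.
\end{prop}

\begin{proof}
We argue by induction on $\dim T^1(M)$. We may assume that $M=\widehat M_\rho$ is not free and that $X(M)$ is nonempty.

\emph{Step 1: a conical model.}
Let $T$ be the $\mathbb G_m$-equivariant completion of $\operatorname{Spec}O$ that is smooth at infinity. Using homogeneous symplectic bases on the punctured branches, extend $M_\rho$ to an equivariant symplectic sheaf $E$ on $T$. Twist by a large multiple $m$ of the divisor at infinity, and put $W=H^0(E(m))$.

Let $U$ parametrize symplectic sheaves $E'$ on $T$, with $E'(m)$ globally generated and without higher cohomology, together with an isomorphism $W\cong H^0(E'(m))$. This is a quasi-projective scheme, smooth over the stack, with a linearized $\mathbb G_m$-action. The sheaf $E$ gives a fixed point $o$.

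For $v\in U$, let $M_v$ be the completed stalk at the singular point and put $J_v=\ker(T_vU\to T^1(M_v))$. There is a graded exact sequence
\begin{equation}\label{tangent}
0\to H^0(\fsp(E))\to\mathfrak{gl}(W)\to J_o\to H^1(\fsp(E))\to0.
\end{equation}
On an invariant affine neighbourhood of $o$, choose homogeneous functions $g_1,\dots,g_s$ vanishing at $o$ whose differentials restrict to a basis of $J_o^*$. Let $V$ be the connected component of their zero scheme through $o$. By Lemma \ref{local}, its completion at $o$ is a hull for $M$. By Lemma \ref{mckay}, its cotangent space at $o$ has positive degrees. Hence $V$ is the spectrum of a positively graded algebra, with vertex $o$.

\emph{Step 2: points other than the vertex.}
Every vector in $J_o$ comes from changing the basis of sections and regluing at infinity. These operations can be performed in families. So the vector extends to a vector field near $o$ with values in the spaces $J_v$. Thus the $dg_i$ are independent on $J_v$ for $v$ near $o$, and then for all $v\in V$ by equivariance. Consequently $V$ is a versal deformation of $M_v$ at every point $v$.

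If $v\ne o$, the Euler vector field is nonzero at $v$. Its image in $T^1(M_v)$ is zero, because $M_v$ is the completion of a graded module by Lemma \ref{mckay}. Therefore
\[
\dim T^1(M_v)<\dim T_vV\le\dim T_oV=\dim T^1(M).
\]
Let $V^\circ\subset V$ be the locally free locus and $\widetilde V$ the normalization of its closure. By induction, $\widetilde V$ is canonical away from the points over $o$.

\emph{Step 3: the degree of the volume form.}
The stack of bundles on $T$ has only constant units. Indeed, bundles with trivial pullback to the normalization $\widetilde T$ are dense. They are parametrized by $\mathrm{Sp}_{2n}(\cO_{\widetilde T}/\mathfrak c)$, with $\mathfrak c$ the conductor, and this group has only constant units. So the first isomorphism of \eqref{can} is equivariant up to a character, which can be read off at the trivial bundle $E_0=\cO_T^{2n}$.

By \eqref{can}, adjunction and Proposition \ref{boundary}, the canonical sheaf of $\widetilde V$ is an equivariant line bundle. It therefore has a homogeneous generator $\eta$. For an equivariant sheaf $F$, let $w(F)$ be the sum of the degrees in $H^0(F)$ minus the sum in $H^1(F)$. By \eqref{tangent}, $\sum\deg g_i=w(\fsp(E))$. Hence
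\begin{align*}
\dim V^\circ&=\chi(\fsp(E))-\chi(\fsp(E_0)),\\
\deg\eta&=(2n+2)\big(w(E)-w(E_0)\big)-\big(w(\fsp(E))-w(\fsp(E_0))\big).
\end{align*}

The character of $R\Gamma(T,F)$ is $\chi(F)+w(F)u+O(u^2)$. As a rational function it equals
\[
H_{F(\operatorname{Spec}O)}(t)+\sum_\infty\frac{\operatorname{ch}(F|_\infty)}{1-t^{-e_\infty}},
\]
where a parameter at $\infty$ has degree $-e_\infty$. If $\operatorname{ch}(E|_\infty)=2n+\kappa u^2+O(u^4)$, then
\[
\operatorname{ch}(\fsp(E)|_\infty)=n(2n+1)+(2n+2)\kappa u^2+O(u^4).
\]
So the terms at infinity do not affect $\dim V^\circ$, and they cancel in $\deg\eta$. By Lemma \ref{ineq},
\[
\deg\eta=(2n+2)\theta-b\ge a=\dim V^\circ>0.
\]

\emph{Step 4: the vertex.}
We use the usual criterion for weighted cones; compare \cite{Fl81}. A normal variety whose canonical sheaf is generated by $\eta$ is canonical exactly when $|\eta|^2$ is locally integrable. A punctured neighbourhood of a vertex is covered by the translates of a compact set under $2^{-j}\in\mathbb G_m$, $j\ge0$. The integral over the compact set is finite by Step 2. Translation multiplies it by $4^{-j\deg\eta}$, so the sum converges. Thus $\widetilde V$ is canonical. It is then Cohen--Macaulay, hence Gorenstein.
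\end{proof}

\subsection{Singularities of threshold less than one half}

\begin{prop}\label{bad}
Let $R=\CC[[x,y]]/(f)$ be reduced, with $\lct(f)<1/2$. For every sufficiently large $n$, there is a symplectic $R$-module $M$ of rank $2n$ such that $X(M)$ is not klt.
\end{prop}

\begin{proof}
\emph{Step 1: weights.}
In suitable coordinates, one of the following holds.
\begin{enumerate}
\item[(i)] For the weights $(3,4)$ of $(x,y)$, the order of $f$ is at least $15$.
\item[(ii)] For the weights $(3,7)$, the order of $f$ is at least $21$.
\end{enumerate}
To see this, recall that $\lct(f)$ is at least the threshold of any weighted initial form. So either $f$ has multiplicity at least five, or its tangent cone contains a triple line, say $y^3$. This gives (i), unless the multiplicity is three. In that case write $f=y^3+A(x)y+B(x)$ up to a unit. If $\operatorname{ord}A\le3$ or $\operatorname{ord}B\le5$, the singularity is of type $E$. Otherwise, if $\operatorname{ord}A=4$ or $\operatorname{ord}B=6$, the initial form for the weights $(1,2)$ has threshold $1/2$. The remaining case is (ii).

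Put $k=6$ in case (i) and $k=7$ in case (ii). Choose a topological basis of $R$ consisting of monomials and adapted to the weight filtration. Let $w_1,w_2,\dots$ be their weights. The number of $w_i\le s$ is $es+O(1)$, where $e\ge5/4$ in case (i) and $e\ge1$ in case (ii). The sum $\sum_i(k-w_i)_+$ is $11$ in case (i) and $12$ in case (ii). Put $m=n+1$. For large $m$,
\begin{equation}\label{count}
\binom{2m}2\sum_i(k-w_i)_+<\sum_i(mk-w_i)_+.
\end{equation}
Indeed, the coefficient of $m^2$ on the left is $22$, resp.\ $24$. On the right it is $ek^2/2$, which is at least $45/2$, resp.\ $49/2$.

\emph{Step 2: a complete intersection.}
Take an integral curve $C$ whose only singular point $o$ has completed local ring $R$. For a line bundle $L$ of large degree $d$, let $Z$ be the zero scheme of
\[
\Pf:\mathbb A=\textstyle\bigwedge^2\CC^{2m}\otimes H^0(L^2)\longrightarrow H^0(L^{2m}).
\]
Let $Z^*\subset Z$ be the open set of matrices of generic rank $2n$. Let $H$ parametrize symplectic sheaves $E$ with sections $\phi_1,\dots,\phi_{2m}$ of $E\otimes L$ that generate it generically. The Gram matrix $(\langle\phi_i,\phi_j\rangle)$ defines a map $\pi:H\to Z^*$.

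This map is surjective. The image of a matrix in $Z^*$ carries a generically nondegenerate alternating form. A maximal overlattice on which the form is integral is self-dual, since $\langle v,v\rangle=0$ allows us to adjoin any local section $v$ of its dual.

The map is also proper. Pairing with the $\phi_i$ embeds $E$ in $L^{\oplus2m}$, and we take limits in the Quot scheme. The form extends over the generic point of the special fibre, where the Gram matrix has rank $2n$. It then extends everywhere, because the total space of the curve is Cohen--Macaulay. On the special fibre $E\to E^\vee$ is injective, hence bijective by comparing Euler characteristics.

Fix $0\ne h\in\mathfrak m_o^k$. Take $E=\cO_C^{2n}$, and choose the $\phi_i$ general subject to
\[
(\phi_1,\dots,\phi_{2m})\equiv(he_1,\dots,he_{2n},0,0)\pmod{h\mathfrak m_o}.
\]
For large $d$, the image of $(L^{-1})^{\oplus2m}\to E$ is a sheaf $Q$ independent of $L$: it is $h\cO^{2n}$ at $o$ and $\cO^{2n}$ elsewhere. Let $a_0$ be the Gram matrix. Every sheaf over $a_0$ contains $Q$ with finite colength, so its twist by $L$ has no $H^1$ for large $d$. By properness the same holds over a neighbourhood of $a_0$, to which we now restrict.

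Then $H$ is open in a vector bundle over an open substack of $\cS$. Let $H^\circ$ be the locus where $E$ is locally free and the $\phi_i$ generate everywhere. It is smooth of dimension
\[
4mn(d+\chi_0)-n(2n+1)\chi_0=\dim\mathbb A-h^0(L^{2m}).
\]
A $2n\times(2n+2)$ matrix drops rank in codimension three. Together with \eqref{dim}, this gives $\dim(H\setminus H^\circ)\le\dim H^\circ-2$. Moreover $\pi$ identifies $H^\circ$ with the open subscheme of $Z$ of matrices of constant rank $2n$. So near $a_0$ the scheme $Z$ is a complete intersection, regular in codimension one, and hence normal.

\emph{Step 3: a contradiction.}
Suppose that every $X(M)$ in rank $2n$ is klt. By Lemma \ref{local}, the normalized closure of $H^\circ$ is klt. It is proper over $Z$ near $a_0$ and isomorphic to it in codimension one. Hence $Z$ is klt near $a_0$.

Let $f_1,f_2,\dots$ be the components of $\Pf$ in any basis. Their partial intersections are normal near $a_0$, since $Z$ is a normal complete intersection. Applying inversion of adjunction \cite{Ka07} one equation at a time, we find that $(\mathbb A,\sum\operatorname{div}f_j)$ is log canonical near $a_0$.

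Trivialize $L$ at $o$ and expand in our basis of $R$. For large $d$, the coefficients of weight $w_i<k$ of the matrix entries are part of a coordinate system on $\mathbb A$. Give them the values $k-w_i$, and give the other coordinates the value zero. This defines a monomial valuation whose centre contains $a_0$. Its log discrepancy on $\mathbb A$ is the left side of \eqref{count}.

Choose the $f_j$ to include the coefficients of the Pfaffian of weight $w_i<mk$. Each term of such a coefficient is a product of $m$ coefficients of entries whose weights have sum at most $w_i$. So its value is at least $mk-w_i$. Log canonicity now contradicts \eqref{count}.
\end{proof}

\section{Globally F-regular type varieties and the main theorem}\label{final}

A normal projective variety $X$ is of \emph{Fano type} if there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. We use the following known results.

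\begin{thm}\label{known}
\
\begin{enumerate}
\item A variety of Fano type is of globally F-regular type \cite{SS10}. Nef line bundles on it have no higher cohomology, by Kawamata--Viehweg vanishing.
\item A $\mathbb Q$-Gorenstein variety of globally F-regular type is klt \cite{HW02}.
\item A $\mathbb Q$-Gorenstein good quotient of a klt variety by a reductive group is klt \cite{BGLM24}.
\item On a variety of Fano type, multisection rings of Weil divisors are finitely generated \cite{BCHM10}. The $\operatorname{Proj}$ of the section ring of a Weil divisor, if nonempty, is of Fano type.
\end{enumerate}
\end{thm}

For the last assertion, one passes to a small $\mathbb Q$-factorialization, runs the minimal model program for the divisor \cite{BCHM10}, and takes the semiample contraction. Each step preserves Fano type \cite[Lemma 2.8]{PS09}.

\begin{prop}\label{fano}
Let $D$ be as in Proposition \ref{stable}. Then $\cB^\circ$ is a $\mu_2$-gerbe over a smooth open set $\cM^\circ\subset\cM_{\rm can}$ whose complement has codimension at least two. The divisor $-K_{\cM_{\rm can}}$ is $\mathbb Q$-Cartier and ample.
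\end{prop}

\begin{proof}
The points of $\cB^\circ$ are GIT stable with stabilizer $\mu_2$. This gives the gerbe and the equality $q^{-1}(\cM^\circ)=\cB^\circ$. A divisor in the complement of $\cM^\circ$ would be Cartier at its generic point. Its preimage would then contain a divisor, contrary to Proposition \ref{stable}. By \eqref{can} and \eqref{theta}, the anticanonical bundle of $\cM^\circ$ pulls back to $\Theta_\alpha$. Now apply Theorem \ref{moduli}.
\end{proof}

\begin{thm}\label{main}
If $\lct(C)>1/2$, every nonempty $\cM_\alpha$ is of Fano type and of globally F-regular type, and nef line bundles on it have no higher cohomology. If $\lct(C)<1/2$ and $n$ is sufficiently large, then $\cM_{\rm can}$ is not of globally F-regular type whenever $D$ has sufficiently many points on each component.
\end{thm}

\begin{proof}
Suppose first that $C$ has ADE singularities. Choose $D'\supset D$ as in Proposition \ref{stable}, and denote the objects attached to $D'$ by a prime. By Lemma \ref{local} and Proposition \ref{ade}, the stack $\cX'$ is klt. By Proposition \ref{fano} and Theorem \ref{known}(3), $\cM'_{\rm can}$ is a klt Fano variety.

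Let $A$ be ample on $\cM_\alpha$. Its section ring equals that of $q^*A$ on $\cX^{ss}$. This ring is unchanged by pullback along the flag bundle $\cX'\to\cX$. By Proposition \ref{stable}, it is also unchanged when we intersect with $\cB'^\circ$. The stabilizer $\mu_2$ acts trivially on $q^*A$. Hence there are an open set $U\subset\cM'^\circ$ and a Weil divisor $G$ on $\cM'_{\rm can}$ such that
\[
\bigoplus_{k\ge0}H^0(\cM_\alpha,A^k)=\bigoplus_{k\ge0}H^0(U,\cO(kG)).
\]
Let $B$ be the divisorial part of the complement of $U$. The ring is finitely generated, so its generators have bounded poles along $B$. For $j\gg0$ it therefore equals the section ring of $G+jB$ on $\cM'_{\rm can}$. Parts (4) and (1) of Theorem \ref{known} give the first assertion.

Now suppose that $C$ has a point of threshold less than $1/2$. For large $n$, choose $M$ as in Proposition \ref{bad}. By Proposition \ref{stable}(2), for large $D$ there is a stable sheaf with this completed stalk which is locally free elsewhere. By Lemma \ref{local}, some point of $\cX$ above it is not klt.

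By Luna's slice theorem, $\cM_{\rm can}$ is \'etale locally the quotient of a slice at this point by its finite stabilizer. Modulo $\{\pm1\}$, the action is free in codimension one, by Proposition \ref{stable}(1). A finite cover of a klt variety that is \'etale in codimension one is klt. So $\cM_{\rm can}$ is not klt. It is $\mathbb Q$-Gorenstein by Proposition \ref{fano}, and Theorem \ref{known}(2) finishes the proof.
\end{proof}

\begin{cor}\label{fg}
If $C$ has ADE singularities, then for any line bundles $L_1,\dots,L_s$ on the stack $\cB$ of parabolic symplectic bundles, the algebra
\[
\bigoplus_{k_1,\dots,k_s\ge0}H^0(\cB,L_1^{k_1}\otimes\dots\otimes L_s^{k_s})
\]
is finitely generated.
\end{cor}

\begin{proof}
The algebra is unchanged by pullback to $\cB'^\circ$. Line bundles on which $\mu_2$ acts nontrivially have no sections, and the others descend to $\cM'^\circ$. The degrees of the latter form a finitely generated monoid. So the algebra is a quotient of a multisection ring on the Fano variety $\cM'_{\rm can}$, and Theorem \ref{known}(4) applies.
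\end{proof}

\end{document}
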